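\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rules}[theorem]{Rule}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\tab}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\stab}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Combinatorial $R$ matrices for rectangular crystals:\\
$C^{(1)}_n$ and $A^{(2)}_{2n-1}$ cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

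\begin{document}
\maketitle

\begin{abstract}
We describe the combinatorial $R$ matrix and the energy function on
$B^{r,s}\ot B^{r',s'}$, in every rank, for all Kirillov--Reshetikhin crystals
of type $A^{(2)}_{2n-1}$ and for those of type $C^{(1)}_n$ with $r,r'<n$.
Each element is written as a rectangular tableau over an infinite alphabet.
The $R$ matrix is then one column insertion followed by reverse bumping, and
the energy is read from the shape and the weights. The rule carries over to
$B^{(1)}_n$ and $A^{(2)}_{2n}$, to $D^{(2)}_{n+1}$ for $r,r'<n$, and to the
highest elements of type $D^{(1)}_n$ for $r+r'<n$. In the remaining cases of
nonexceptional type, four passages to a highest or lowest element reduce the
$R$ matrix to type $A$.
\end{abstract}

\section{Introduction}

\subsection{Background}

The combinatorial $R$ matrix is the isomorphism $B\ot B'\simeq B'\ot B$ of two
finite affine crystals, together with an energy function $H$. It governs the
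scattering in soliton cellular automata, and sums of values of $H$ give the
Kostka polynomials and their analogues \cite{NY}. The basic crystals are the
Kirillov--Reshetikhin (KR) crystals $B^{r,s}$, attached to $r\times s$
rectangles. For nonexceptional types they were constructed in
\cite{OSc,Sch,FOS}.

In type $A$ the problem is solved for all rectangles \cite{SW,Sh}. One
multiplies two tableaux by Schensted insertion and factors the product in the
opposite order, and $H$ is read from the shape of the product. This works
because a product of two rectangular Schur functions is multiplicity free.
In the other types $B\ot B'$ has classical multiplicities.

Hatayama, Kuniba, Okado and Takagi \cite{HKOT1} found an insertion rule for
$C^{(1)}_n$ and $A^{(2)}_{2n-1}$ when $r=r'=1$, and treated one-row crystals of
the other nonexceptional types in \cite{HKOT2}. Okado and Sakamoto \cite{OSa}
computed $R$ and $H$ on the highest elements of $B^{r,s}\ot B^{1,s'}$ for
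$D^{(1)}_n$, $B^{(1)}_n$ and $A^{(2)}_{2n-1}$. Lenart and Lubovsky \cite{LL}
treated $s=s'=1$ in untwisted types by the quantum alcove model.

For two arbitrary rectangles there are three less direct methods.
The rigged configuration bijection turns $R$ into the identity \cite{OSS2}.
For $C^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, virtual crystals express
$R$ through four $R$ matrices of type $A$ \cite{OSS1,Ok}; this does not apply
to $A^{(2)}_{2n-1}$ or $B^{(1)}_n$. The work closest to ours is that of
Lecouvey, Okado and Shimozono \cite{LOS1}. They showed that, in large rank, the
reversal of a symmetric Dynkin diagram carries the highest elements into a part
of $B\ot B'$ which behaves as in type $A$. In \cite{LOS2} they derived from this
an iterative algorithm for $R$ and $H$, valid in any rank. To our knowledge, no
rule by a single insertion has been given for general rectangles.

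\subsection{Present work}

We give such a rule. For $C^{(1)}_n$ and $A^{(2)}_{2n-1}$ we define an explicit
embedding $\kappa$ of $B^{r,s}$ into the Kashiwara--Nakashima tableaux of shape
$(s^r)$, of type $C_\infty$ and $D_\infty$ respectively. With $P$ denoting the
insertion tableau, our main result (Theorem \ref{th:main}) is
\[
R(b_1\ot b_2)=b_2'\ot b_1'
\iff
P\bigl(\kappa(b_1)\ot\kappa(b_2)\bigr)=P\bigl(\kappa(b'_2)\ot\kappa(b'_1)\bigr),
\]
together with a closed formula for $H$. It holds for all elements, highest or
not, and with no lower bound on $n$ in terms of $r+r'$. For $C^{(1)}_n$ and
$r=r'=1$, the map $\kappa$ amounts to the padding by letters $0,\ol0$ in
\cite{HKOT1}.

The idea of padding is taken from \cite{HKOT1}. The use of the classical
subalgebra at the opposite end of the diagram comes from \cite{LOS1}, and
insertion in infinite rank is due to Lecouvey \cite{L3}. We add two things.
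The whole crystal of rank $n$ embeds in that of any larger rank compatibly with
$R$ and $H$, and the image can be identified explicitly inside a single
component for the opposite subalgebra.

Section 2 fixes the notation. Section 3 states the rule and the main theorem,
and Section 4 proves them. Section 5 deals with the other nonexceptional types.
We do not obtain a rule by one insertion for the node $n$ of $C^{(1)}_n$ and
$D^{(2)}_{n+1}$, or for $D^{(1)}_n$ in general. For $D^{(1)}_n$ we show that
the direct analogue of our theorem is false. For all these cases we prove
instead that a variant of the iteration of \cite{LOS2} ends after four steps.

\section{Definitions}

\subsection{Crystals and words}

We write $e_i,f_i$ for the Kashiwara operators and use Kashiwara's tensor
product convention. Thus each factor $b$ contributes
$-^{\veps_i(b)}+^{\vphi_i(b)}$ to the $i$-signature, and pairs $+-$ are
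cancelled. Then $e_i$ acts at the rightmost remaining $-$, and $f_i$ at the
leftmost remaining $+$. We put $e_i^{\max}b=e_i^{\veps_i(b)}b$, and similarly
for $f_i$.

The letters $k$ and $\ol k$ $(k\ge1)$ have \emph{index} $k$ and weights
$\epsilon_k$ and $-\epsilon_k$. A word is the tensor product of its letters.
A tableau is identified with the word obtained by reading its columns from
right to left, each from top to bottom. We write $|b|$ for the sum of the
coordinates of the weight of $b$, and $\|b\|$ for the sum of their absolute
values.

The crystal $B(\lambda)$ of type $C_n$ consists of the Kashiwara--Nakashima
(KN) tableaux in the letters $1<\dots<n<\ol n<\dots<\ol1$, which we call
$C_n$-tableaux. Its highest element is $u_\lambda$. On letters,
\begin{equation}\label{eq:letters}
f_i:\ i\mapsto i+1,\quad \ol{i+1}\mapsto\ol i
\end{equation}
for $i<n$, and $f_n:n\mapsto\ol n$. Two facts can be read off from the
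definition of KN tableaux \cite{KN}, \cite[\S2]{FOS}.
\begin{itemize}
\item[(T1)] The conditions on a $C_n$-tableau do not involve $n$. The
$D_n$-tableaux without the letters $n,\ol n$ are the $C_{n-1}$-tableaux.
\item[(T2)] In types $C$ and $D$, a semistandard tableau containing no pair
$k,\ol k$ is a KN tableau.
\end{itemize}

\subsection{The $R$ matrix and the energy}

Let $B=B^{r,s}$ and $B'=B^{r',s'}$ be KR crystals of nonexceptional type, with
nodes $I=\{0,\dots,n\}$, and put $I_0=I\setminus\{0\}$. Let $u\in B$ and
$u'\in B'$ be the highest elements of weights $s\omega_r$ and $s'\omega_{r'}$.
The crystal $B\ot B'$ is connected \cite{Ok}, and there is a unique isomorphism
$R:B\ot B'\to B'\ot B$. It sends $u\ot u'$ to $u'\ot u$.

The energy $H$ is constant on $I_0$-components, and we normalize it by
$H(u\ot u')=0$. When $e_0b\ne0$,
\begin{equation}\label{eq:H}
H(e_0b)-H(b)=
\begin{cases}
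1&\text{if $e_0$ acts on the left factor of both $b$ and $R(b)$},\\
-1&\text{if $e_0$ acts on the right factor of both},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular $H_{B'B}(R(b))=H_{BB'}(b)$. See \cite[\S3]{OSa} or
\cite[\S3]{LOS1}.

\begin{lemma}\label{lem:transfer}
Let $S:B\to\hat B$ and $S':B'\to\hat B'$ be maps into KR crystals of another
algebra. Suppose that $S\ot S'$ and $S'\ot S$ carry each $e_i$ to a monomial
$E_i$ in the raising operators of that algebra. Suppose also that the weight of
$Su\ot S'u'$ is Weyl conjugate to that of $\hat u\ot\hat u'$. Then
$\hat R\circ(S\ot S')=(S'\ot S)\circ R$.

Suppose moreover that $\hat e_0$ occurs only in $E_0$, exactly $\gamma$ times,
and always acts on the same factor as $e_0$. Then
$\hat H\circ(S\ot S')=\gamma H$.
\end{lemma}

\begin{proof}
The conjugates of the weight of $\hat u\ot\hat u'$ have multiplicity one and
occur in its classical component. So both identities hold at $u\ot u'$. They
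propagate along the arrows of the connected crystal $B\ot B'$.
\end{proof}

\subsection{$C^{(1)}_n$ and $A^{(2)}_{2n-1}$ crystals}\label{ss:KR}

Until the end of Section 4 the algebra is $C^{(1)}_n$ $(n\ge2)$ with
$1\le r,r'<n$, or $A^{(2)}_{2n-1}$ $(n\ge3)$ with $1\le r,r'\le n$. The simple
roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ $(1\le i<n)$,
$\alpha_n=2\epsilon_n$, and $\alpha_0=-2\epsilon_1$ or
$-\epsilon_1-\epsilon_2$ respectively.

We recall the models from \cite{FOS}; see also \cite[\S2]{Ok}. As an
$I_0$-crystal, $B^{r,s}$ is the sum of the $C_n$-crystals $B(\lambda)$, each
taken once. Here $\lambda$ is obtained from $(s^r)$ by removing horizontal
dominoes for $C^{(1)}_n$, and vertical dominoes for $A^{(2)}_{2n-1}$.

For $A^{(2)}_{2n-1}$ one has $e_0=\sigma e_1\sigma$, where $\sigma$ is an
involution commuting with $e_2,\dots,e_n$. The $\{2,\dots,n\}$-highest elements
are tableaux $\Phi(\pi)$ indexed by $\pm$-diagrams $\pi$ whose inner shape has
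fewer than $n$ rows. One sets $\sigma\Phi(\pi)=\Phi(\mathfrak S\pi)$, where
$\mathfrak S$ is an involution that preserves the inner shape and does not
depend on $n$. For $C^{(1)}_n$, the crystal $B^{r,s}$ is the set of
$\sigma$-fixed elements in the crystal $B^{r,s}$ of type $A^{(2)}_{2n+1}$, with
$e_0=\hat e_0\hat e_1$ and $e_i=\hat e_{i+1}$ for $i\ge1$.

We shall mainly use the nodes $J_n=\{0,1,\dots,n-1\}$. They form a diagram of
type $X_n$, where
\[
X=C\ \text{ for }C^{(1)}_n,\qquad X=D\ \text{ for }A^{(2)}_{2n-1}.
\]
Let $\mathcal P^{r,s}$ be the set of partitions $\mu\subset(s^r)$ with
$s-\mu_k$ even for $1\le k\le r$. The $J_n$-components of $B^{r,s}$ have the
highest weights
\begin{equation}\label{eq:dec}
-\mu_1\epsilon_n-\mu_2\epsilon_{n-1}-\dots-\mu_n\epsilon_1
\qquad(\mu\in\mathcal P^{r,s}),
\end{equation}
each once. If $X=D$ and $\mu_n>0$, there is also a component with the opposite
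sign of $\epsilon_1$.

Indeed, this decomposition is determined by the character. For $C^{(1)}_n$ it
follows from the invariance of the character under signed permutations. For
$A^{(2)}_{2n-1}$, Littlewood's rule for $GL_{2n}\downarrow Sp_{2n}$ shows that
the character is the Schur function
$s_{(s^r)}(x_1^{\pm1},\dots,x_n^{\pm1})$, and his rule for
$GL_{2n}\downarrow O_{2n}$ gives \eqref{eq:dec}. Both rules apply because
$r\le n$ \cite{Li}.

If $R(b_1\ot b_2)=b_2'\ot b_1'$, put
\[
\Delta(b_1\ot b_2)=|b_1|-|b_1'|,\qquad \Ht=H+\tfrac12\Delta .
\]
The next lemma is a local form of a relation in \cite{LOS1,LOS2}.

\begin{lemma}\label{lem:Ht}
$\Ht$ is constant on $J_n$-components, and satisfies \eqref{eq:H} with $e_n$
in place of $e_0$.
\end{lemma}

\begin{proof}
Under $e_i$, the function $\Delta$ changes by $|\alpha_i|$ if $e_i$ acts on the
left factor of both $b$ and $R(b)$. It changes by $-|\alpha_i|$ if $e_i$ acts
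on the right factor of both, and otherwise it is unchanged. Now
$|\alpha_0|=-2$, $|\alpha_n|=2$, and $|\alpha_i|=0$ for the other $i$.
\end{proof}

\section{The insertion rule}

\subsection{Column insertion over an infinite alphabet}

Order the letters as
\[
\dots<\ol3<\ol2<\ol1<1<2<3<\cdots,
\]
except that $\ol1$ and $1$ are incomparable when $X=D$. Let $f_i$ act by
\eqref{eq:letters} for all $i\ge1$. Let $f_0$ send $\ol1\mapsto1$ if $X=C$, and
$\ol1\mapsto2$, $\ol2\mapsto1$ if $X=D$.

The letters of index at most $N$ form the vector crystal of type $X_N$ for the
nodes $J_N$. One recovers the usual notation by renaming $\ol k$ as $N+1-k$ and
$k$ as $\ol{N+1-k}$. Let $\T_N(\nu)$ be the set of KN tableaux of type $X_N$ and
shape $\nu$ in this alphabet. For $N$ greater than the number of rows these
sets increase with $N$, and we call the elements of their union $\T(\nu)$
\emph{$X$-tableaux} \cite{L3}.

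The column insertion of type $X_N$ \cite{Ba,L1,L2} attaches to a word $w$ the
unique tableau $P_N(w)$ that occupies the same position as $w$ in an isomorphic
$J_N$-component. Each step of the insertion is reversible. The following lemma
is contained in \cite{L3}; we include a short proof.

\begin{lemma}\label{lem:P}
\begin{itemize}
\item[(i)] Every word can be turned by operators $f_i$ $(i\ge0)$ into a word
without barred letters.
\item[(ii)] For large $N$, the tableau $P(w)=P_N(w)$ is independent of $N$. Its
shape is the Schensted shape of any unbarred word obtained as in (i).
\item[(iii)] $P$ is injective on $\T(s^r)\ot\T({s'}^{r'})$, and its image is
unchanged when the two factors are exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $w=x\ot w'$ with $x$ a letter. An operator $f_i$ with $f_iw'\ne0$ can
be applied to $w$ repeatedly until it acts on $w'$. By induction on the length
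we may therefore assume that $w'$ is unbarred and $x$ is barred. Let $p$ bound
the indices in $w$, and apply $f_p^{\max},f_{p-1}^{\max},\dots,f_1^{\max}$ in
this order. At each step $w'$ contributes only signs $+$, so nothing cancels.
Every letter of $w'$ goes up by one, and $x$ becomes $\ol1$. After a second
such pass, $w'$ contains neither $1$ nor $2$. Then $f_0$ makes $x$ unbarred.

(ii) Let $w_1$ be an unbarred word obtained from $w$. The operator $f_0$ kills
unbarred words. So the operators $f_1,\dots,f_{N-1}$ lower $w_1$ and its
Schensted tableau, in the same way, to $J_N$-lowest words of equal weight.
Hence $P_N(w_1)$ is the Schensted tableau of $w_1$. We get $P_N(w)$ from it by
reversing the operators used in (i).

(iii) The map $P$ commutes with all $e_i,f_i$. By (i) it suffices to consider
unbarred tableaux. For these the claim holds because
$s_{(s^r)}s_{({s'}^{r'})}$ is multiplicity free \cite{St}.
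\end{proof}

By (ii) no box is ever lost in the insertion. The recording tableau is thus an
ordinary standard tableau, and it is constant on components.

\subsection{Rectangular tableaux for $B^{r,s}$}\label{ss:kappa}

Put $m=n-r$ and $t=\lfloor s/2\rfloor$. Write $(a,b]$ for the set of letters
$k$ with $a<k\le b$, and $\ol{(a,b]}$ for the set of the corresponding barred
letters. For $0\le h\le r$ define three columns of height $r$ by their sets of
entries:
\begin{gather*}
U^-(h)=\ol{(m+h,n+h]},\qquad U^+(h)=\ol{(m+h,n]}\cup(n,n+h],\\
V(h)=(m,m+h]\cup\ol{(m+h,n]}.
\end{gather*}
The columns $U^\pm(h)$ are arranged in the order of $X$-tableaux, and $V(h)$ in
the order of $C_n$-tableaux.

Let $\mu\in\mathcal P^{r,s}$, regarded as having $s$ columns, some possibly
empty. Its columns come in pairs of heights $r-h_1,\dots,r-h_t$, with
$h_1\ge\dots\ge h_t$, and there is one further column of height $r$ if $s$ is
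odd. Listing columns from left to right, set
\begin{align*}
K_\mu&=U^-(h_1)\cdots U^-(h_t)\;U^-(0)^{s-2t}\;U^+(h_t)\cdots U^+(h_1),\\
L_\mu&=V(h_1)\cdots V(h_t)\;V(0)^{s-t}.
\end{align*}
For example, if $n=3$, $r=2$, $s=5$ and $\mu=(3,1)$, then
\[
K_\mu=\tab{\ol5&\ol4&\ol3&\ol3&4\\ \ol4&\ol3&\ol2&4&5},\qquad
L_\mu=\tab{2&2&\ol3&\ol3&\ol3\\ 3&\ol3&\ol2&\ol2&\ol2}.
\]

Each column of $K_\mu$ is $J_n$-highest, and $K_\mu$ has the weight
\eqref{eq:dec}. Define $\kappa$ to be the map on $B^{r,s}$ that commutes with
$e_i,f_i$ $(i\in J_n)$ and sends the $J_n$-highest element of weight
\eqref{eq:dec} to $K_\mu$. When $X=D$ and $\mu_n>0$, the second highest element
is sent to $K_\mu$ with $\ol1$ replaced by $1$. The map $\kappa$ is injective
and preserves weights.

\begin{proposition}\label{prop:kappa}
$\kappa$ takes values in $\T(s^r)$. The $J_n$-highest element of weight
\eqref{eq:dec} is the $C_n$-tableau $L_\mu$.
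\end{proposition}

This is proved in Section \ref{ss:ident}. The letters of index greater than $n$
in $K_\mu$ form a frame, which the operators of $J_n$ do not move. Suppose that
$b$ is given by an $X_n$-tableau $T$ of shape $\mu$. To get $\kappa(b)$, one
rearranges the column heights of $T$ by reverse bumping so that they fit inside
this frame, and attaches the frame.

\subsection{Main theorem}

\begin{rules}\label{rule}
Let $b_1\ot b_2\in B^{r,s}\ot B^{r',s'}$.
\begin{enumerate}
\item Column insert the word of $\kappa(b_2)$ into $\kappa(b_1)$. Call the
result $P$ and its shape $\nu$. Let $d(\nu)$ be the number of boxes of $\nu$
below row $\max(r,r')$.
\item In type $A$, inserting a tableau of shape $(s^r)$ into one of shape
$({s'}^{r'})$ gives exactly one recording tableau of shape $\nu$. Apply reverse
bumping to $P$ along this recording tableau. The result is the unique
$T_2'\ot T_1'\in\T({s'}^{r'})\ot\T(s^r)$ with $P(T_2'\ot T_1')=P$.
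\end{enumerate}
\end{rules}

\begin{theorem}\label{th:main}
Let the algebra be $A^{(2)}_{2n-1}$ with $r,r'\le n$, or $C^{(1)}_n$ with
$r,r'<n$, and let $s,s'\ge1$. If $R(b_1\ot b_2)=b_2'\ot b_1'$, then in the
notation of Rule \ref{rule}
\begin{gather*}
\kappa(b_1')=T_1',\qquad \kappa(b_2')=T_2',\\
H(b_1\ot b_2)=\tfrac12\bigl(|b_1'|-|b_1|\bigr)-d(\nu).
\end{gather*}
\end{theorem}

For $C^{(1)}_n$ the rule can be applied directly to $C_n$-tableaux. The crystal
$B^{r,s}$ has an involution $\theta$ with $\theta e_i=e_{n-i}\theta$
\cite[\S7]{FOS}. Let $\kappa'$ be $\kappa\theta$ followed by the renaming
$\ol k\mapsto n+1-k$, $k\mapsto\ol{n+1-k}$. The alphabet becomes
\[
\dots<-1<0<1<\dots<n<\ol n<\dots<\ol1<\ol0<\ol{-1}<\cdots.
\]
The map $\kappa'$ commutes with the classical operators and sends $u_\mu$ to
the renamed $K_\mu$. So $\theta$ is not needed to compute it.

\begin{coro}\label{cor:C}
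For $C^{(1)}_n$ and $r,r'<n$, Rule \ref{rule} with $\kappa'$ in place of
$\kappa$ also gives $R$, and then $H(b_1\ot b_2)=-d(\nu)$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:transfer}, $R$ commutes with $\theta\ot\theta$. By Lemma
\ref{lem:Ht}, the functions $H\circ(\theta\ot\theta)$ and $\Ht$ satisfy the
same recursion. Both vanish at $u\ot u'$, so they are equal. Theorem
\ref{th:main} says that $\Ht=-d(\nu)$.
\end{proof}

\begin{remark}
For $r=1$, $\kappa'(b)$ is the row $0\cdots0\,b\,\ol0\cdots\ol0$ of
\cite{HKOT1}. There, common pairs $(0,\ol0)$ are removed before the insertion
to prevent boxes from annihilating. With the further letters available this
step is unnecessary. The energy in \cite{HKOT1} for $C^{(1)}_n$ is ours plus
$\min(s,s')$.
\end{remark}

\begin{example}
Let $n=3$, in either type, and take
$L_\emptyset\ot L_{(1,1)}\in B^{2,2}\ot B^{2,1}$. Then
\[
\kappa(b_1)\ot\kappa(b_2)=\tab{\ol5&4\\ \ol4&5}\ot\tab{\ol3\\ \ol2},
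\qquad
P=\tab{\ol5&4\\ \ol4&5\\ \ol3\\ \ol2}.
\]
For $k\ge2$ and $\ol k\le y\le k$, both types have the plactic relations
\cite{L1,L2}
\[
(k{+}1)\,\ol{k{+}1}\,y\equiv\ol k\,k\,y,\qquad
y\,(k{+}1)\,\ol{k{+}1}\equiv y\,\ol k\,k .
\]
They give
\[
4\,5\,\ol5\,\ol4\,\ol3\,\ol2\equiv
4\,\ol4\,\ol3\,\ol2\,2\,\ol2\equiv
\ol3\,\ol2\,2\,\ol2\,2\,\ol2\equiv
\ol3\,\ol2\,2\,3\,\ol3\,\ol2 .
\]
Hence $T_2'=\stab{\ol3\\ \ol2}$, $T_1'=\stab{\ol3&2\\ \ol2&3}$ and $H=-2$.
Read through Corollary \ref{cor:C}, the same computation gives, for
$C^{(1)}_3$,
\[
\emptyset\ot\tab{1\\2}\longmapsto\tab{1\\2}\ot\tab{1&\ol2\\2&\ol1},
\qquad H=-2 .
\]
\end{example}

\section{Proof}

For $N>n$, let $\B_N$ and $\B'_N$ be the crystals $B^{r,s}$ and $B^{r',s'}$ of
the algebra of rank $N$ in the same family. In Section \ref{ss:rank} we embed
$B$ in $\B_N$. In Section \ref{ss:ident} we identify this embedding with
$\kappa$. Section \ref{ss:energy} computes $H$ on the unbarred highest
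elements, and Section \ref{ss:proof} combines these results.

\subsection{Raising the rank}\label{ss:rank}

By (T1), the inclusion of tableaux is a map $j:B\to\B_N$. Put
\[
E_i=e_i\quad(0\le i<n),\qquad
E_n=e_ne_{n+1}\cdots e_{N-1}e_Ne_{N-1}\cdots e_{n+1}e_n .
\]

\begin{proposition}\label{prop:rank}
We have $je_i=E_ij$ for $0\le i\le n$, and likewise for $j\ot j$. The map
$j\ot j$ commutes with $R$ and preserves $H$ and $\Delta$.
\end{proposition}

\begin{proof}
Let $w$ be a word whose letters have index at most $n$. For $1\le i\le n$ its
$i$-signature is the same in ranks $n$ and $N$. This settles the case
$1\le i<n$, and the case $i=n$ when $e_nw=0$.

Otherwise $e_n$ changes a certain letter $\ol n$ into $n$ in rank $n$. In rank
$N$ it changes the same letter into $\ol{n+1}$. This is then the only letter of
index greater than $n$, and $e_{n+1}\cdots e_N\cdots e_{n+1}$ turns it into
$n+1$. Since $n+1$ and $\ol n$ both have sign $-$, the $n$-signature is again
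the original one. The last $e_n$ therefore turns this letter into $n$. This
proves the claim for $i\ge1$, also on tensor products.

Now let $i=0$, first for $A^{(2)}_{2n-1}$. The tableau $\Phi(\pi)$ is defined
as follows \cite[\S2.2]{Ok}. Replace each $-$ by $\ol1$ and fill the rest of
each column with a string $23\cdots k$. Scan the columns from left to right,
and use the signs $+$ from left to right. A $+$ at height $h$ changes the next
$\ol1$ into $\ol{h+1}$, or the next string $23\cdots k$ into
$1\cdots h\,(h{+}2)\cdots k$, whichever is met first.

The rank enters only through the convention that in rank $n$ a column with $+$
at height $n$ is filled with $12\cdots n$. Such columns are leftmost, because
no column of height $n$ is free of signs. In rank $N$ the general rule
therefore fills them with $12\cdots n$ too. So $\Phi(\pi)$ is the same in both
ranks, and $\sigma j=j\sigma$ on $\{2,\dots,n\}$-highest elements. The
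monomials $E_2,\dots,E_n$ commute with $\sigma$. Hence $\sigma j=j\sigma$
everywhere, and $je_0=e_0j$.

For $C^{(1)}_n$, restrict the inclusion from type $A^{(2)}_{2n+1}$ to type
$A^{(2)}_{2N+1}$ to the $\sigma$-fixed elements. This gives a map
$j':B\to\B_N$ carrying $e_i$ to $E_i$ for all $i$. It sends an $I_0$-highest
element to a highest element of the same weight. The classical decomposition of
$\B_N$ is multiplicity free, so $j'=j$.

In both cases $j$ commutes with $e_0$ and, in the same way, with $f_0$. So it
preserves $\veps_0$ and $\vphi_0$, and $e_0$ acts on the same factor in both
ranks. Lemma \ref{lem:transfer} applies with $\gamma=1$. Finally, $\Delta$ is
preserved because $j$ preserves weights.
\end{proof}

\subsection{Identification of $\kappa$}\label{ss:ident}

Let $N\ge n+r$. By \eqref{eq:dec}, $\B_N$ has exactly one $J_N$-component of
shape $(s^r)$, which we identify with $\T_N(s^r)$. All other components have
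smaller shapes. So this one contains every $b\in\B_N$ with $\|b\|=rs$. Its
elements have two descriptions, as $C_N$-tableaux and as $X$-tableaux. In both
descriptions the operators with $1\le i<N$ act by \eqref{eq:letters}.

\begin{proposition}\label{prop:ident}
The $C_N$-tableau $L_\mu$ and the $X$-tableau $K_\mu$ describe the same element
of $\B_N$. Consequently $j=\kappa$ under the above identification.
\end{proposition}

\begin{proof}
We first treat $L_\mu$ and $K_\mu$ as words and apply the same operators to
both. The $a$-th \emph{pass}, for $a=1,\dots,r$, applies $e_i^{\max}$ for
$i=n+a-1,n+a-2,\dots,m+a$ in this order. We claim that after $a$ passes the
columns $V(h)$, $U^+(h)$, $U^-(h)$ have become
\begin{align*}
V_a(h)&=(m,m+h]\cup\ol{(m+h+a,n+a]},\\
U^+_a(h)&=\ol{(m+h+a,n+a]}\cup(m,m+\min(a,h)]\cup(n+a,n+h],\\
U^-_a(h)&=\ol{(m+\max(a,h),\,n+\max(a,h)]}.
\end{align*}
In other words, the $a$-th pass raises by one the indices of the barred letters
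in $V(h)$, in $U^+(h)$, and in $U^-(h)$ for $h<a$. It also moves the letter
$n+a$ of $U^+(h)$, present if $h\ge a$, down to $m+a$.

Assume that this has happened up to the step $i$ of the pass $a$. The reduced
$i$-signatures of the single columns are then as follows, and are empty in the
cases not listed.
\[
\begin{array}{ll}
V(h):& -\ \text{ if }h\le i-m-a,\qquad +\ \text{ if }h=i-m;\\
U^+(h):& \text{one $-$ if }h\le i-m-a,\quad\text{and one more $-$ if }h\ge a;\\
U^-(h):& -\ \text{ if }h<a,\qquad +\ \text{ if }h=i-m .
\end{array}
\]
The columns $V(h)$ are read with $h$ weakly increasing. So are the columns
$U^-(h)$, and they are read after all the $U^+(h)$. Since $i-m\ge a$, every $-$
precedes every $+$ in both words. Thus $e_i^{\max}$ acts on all the listed
signs $-$, which proves the claim. The number of these signs is
\[
s-t+\#\{c\mid h_c\le i-m-a\}
\]
in both words. So the same monomial in the $e_i$ has been applied to $L_\mu$
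and to $K_\mu$.

Call the resulting words $Y$ and $Y'$. As sets of letters,
$U_r^+(h)=V_r(h)$ and $U_r^-(h)=V_r(0)$. The unbarred letters have indices in
$(m,n]$, and the barred ones have indices in $(n,n+r]$. Each of $Y,Y'$ is
semistandard for its own order. By (T2), $Y$ is a $C_N$-tableau and $Y'$ is an
$X$-tableau, so both are elements of $\B_N$.

Let $\alpha$ be the partition with column heights $h_1,\dots,h_t$, and let
$\beta$ be its complement in $(s^r)$. Both $Y$ and $Y'$ have weight
\[
\sum_{k=1}^r\alpha_k\epsilon_{m+k}-\sum_{k=1}^r\beta_k\epsilon_{n+r+1-k}.
\]
Both are highest for the nodes $i\ne n$ with $m<i<n+r$, since each of their
columns is.

We show that $\B_N$ has only one such element. Consider the $b\in\B_N$ with
$\|b\|=rs$ whose weight is nonnegative on the coordinates $(m,n]$, nonpositive
on $(n,n+r]$, and zero elsewhere. They form a crystal for the nodes just named.
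The character of $\B_N$ is invariant under signed permutations, and its
polynomial part of degree $rs$ is $s_{(s^r)}(x_1,\dots,x_N)$. So this crystal
has the character
\[
s_{(s^r)}(x_{m+1},\dots,x_n,x_{n+1}^{-1},\dots,x_{n+r}^{-1}).
\]
The number of its highest elements of the above weight is the
Littlewood--Richardson coefficient $c^{(s^r)}_{\alpha\beta}=1$. Hence $Y=Y'$ in
$\B_N$. Reversing the common monomial, we find that $L_\mu$ is a
$C_N$-tableau, that $K_\mu$ is an $X$-tableau, and that they are the same
element.

By (T1), $L_\mu$ lies in $B$, and $j(L_\mu)=K_\mu$. By Proposition
\ref{prop:rank}, $L_\mu$ is $J_n$-highest of weight \eqref{eq:dec}. If $X=D$
and $\mu_n>0$, the second highest element is $\sigma L_\mu$. On $\T_N(s^r)$ the
involution $\sigma$ exchanges the letters $1$ and $\ol1$, because both maps fix
the highest element and interchange the colors $0$ and $1$. As
$j\sigma=\sigma j$, the maps $j$ and $\kappa$ agree on all $J_n$-highest
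elements. Both commute with the operators of $J_n$, so they are equal.
\end{proof}

This also proves Proposition \ref{prop:kappa}.

\subsection{Energy of the unbarred highest elements}\label{ss:energy}

\begin{lemma}\label{lem:face}
Let $N>r+r'$. Let $y\in\B_N\ot\B'_N$ be highest for the nodes $1,\dots,N$, of
weight $\nu$, with $|y|=rs+r's'$. Then $H(y)=-d(\nu)$.
\end{lemma}

\begin{proof}
Replacing $y$ by $R(y)$ if necessary, assume that $r\ge r'$. We work with
$C_N$-tableaux. We have $y=u\ot c$ and $R(y)=u'\ot c'$, and all letters are
unbarred. Exactly $d=d(\nu)$ letters of each word exceed $r$, and they lie in
$c$ and in $c'$.

Lower $y$ as far as possible by $f_{r+1},\dots,f_N$. These operators form a
subdiagram of type $C$ and affect only those $d$ letters. The lowest weight for
this subdiagram is the negative of the highest, so all $d$ letters become
barred. We obtain $z=u\ot\tilde c$ with $R(z)=u'\ot\tilde c'$ and
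$|\tilde c'|=rs-2d$. Hence $\Delta(z)=2d$ and
\[
H(y)=H(z)=\Ht(z)-d .
\]
It remains to prove that $\Ht(z)=0$.

The unbarred letters of $z$ have index at most $r$, and the barred ones have
index greater than $r$. Apply $f_i^{\max}$ for $i=r,\dots,N-1$, then for
$i=r-1,\dots,N-2$, and so on, ending with $i=1,\dots,N-r$. At each step the
index $i$ occurs only unbarred and the index $i+1$ only barred. All signs are
$+$, so $f_i^{\max}$ exchanges the two indices in every letter.

We arrive at $u_-\ot c''$. Here $u_-$ has weight
$s(\epsilon_{N-r+1}+\dots+\epsilon_N)$, so it is the lowest element of
$\T_N(s^r)$. Also $\|c''\|=r's'$, so $c''\in\T_N({s'}^{r'})$. The operators
$f_i$ $(i\in J_N)$ now act on the second factor only, and lead to
$u_-\ot u'_-$. By weight multiplicity one, this element is the lowest one in
the $\{1,\dots,N-1\}$-component of $u\ot u'$. Lemma \ref{lem:Ht} gives
$\Ht(z)=\Ht(u\ot u')=0$.
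\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}

Take $N$ large. By Propositions \ref{prop:rank} and \ref{prop:ident}, the $R$
matrix of rank $N$ sends
\[
x=\kappa(b_1)\ot\kappa(b_2)\quad\text{to}\quad\kappa(b_2')\ot\kappa(b_1').
\]
It is an isomorphism of $J_N$-crystals, so these two words have the same
insertion tableau. By Lemma \ref{lem:P}(iii), $\kappa(b_2')=T_2'$ and
$\kappa(b_1')=T_1'$.

By Lemma \ref{lem:P}(i) and (ii), the $J_N$-component of $x$ contains an
unbarred word of Schensted shape $\nu$. Raise it by $e_1,\dots,e_{N-1}$ to an
element $y$ of weight $\nu$. Since $|y|=rs+r's'$ is maximal, $e_Ny=0$ and
$\Delta(y)=0$. Proposition \ref{prop:rank} and Lemmas \ref{lem:Ht} and
\ref{lem:face} now give
\[
H(b_1\ot b_2)+\tfrac12\bigl(|b_1|-|b_1'|\bigr)=\Ht(x)=\Ht(y)=H(y)=-d(\nu).
\eqno\qed
\]

\section{The other nonexceptional cases}

\subsection{$B^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$}

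The crystals $B^{r,s}$ of these types have the following injections $S$
\cite[\S4]{FOS}, \cite[Theorem 5.1]{Ok}.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{target of }S&E_0,\dots,E_n&\gamma\\ \hline
B^{(1)}_n&B^{r,2s}\text{ of }A^{(2)}_{2n-1}&e_0^2,\dots,e_{n-1}^2,\,e_n&2\\
A^{(2)}_{2n}&B^{r,2s}\text{ of }A^{(2)}_{2n+1}&e_0e_1,\,e_2^2,\dots,e_{n+1}^2&1\\
D^{(2)}_{n+1}&B^{r,2s}\text{ of }C^{(1)}_n&e_0,\,e_1^2,\dots,e_{n-1}^2,\,e_n&1
\end{array}
\]
In the first and third rows the target is $B^{n,s}$ when $r=n$. The second row
is the similarity map of \cite{FOS} into the $\sigma$-fixed elements. In each
row, the values $\veps_j,\vphi_j$ on the image are $\veps_i,\vphi_i$ multiplied
by the exponent of $e_j$ in $E_i$. So $S\ot S$ also carries $e_i$ to $E_i$, and
Lemma \ref{lem:transfer} gives the following.

\begin{coro}\label{cor:other}
For $B^{(1)}_n$ and $A^{(2)}_{2n}$ with any $r,r'$, and for $D^{(2)}_{n+1}$ with
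$r,r'<n$, the $R$ matrix is given by Rule \ref{rule} with $\kappa S$ in place
of $\kappa$. The energy is $1/\gamma$ times the value given by Theorem
\ref{th:main} for $Sb_1\ot Sb_2$.
\end{coro}

\subsection{$D^{(1)}_n$}

Let $n\ge4$ and $r\le n-2$. By \cite[Theorem 5.1]{Ok}, the crystal $B^{r,s}$ of
type $A^{(2)}_{2n-3}$ embeds in that of type $D^{(1)}_n$, with $E_i=e_i$ for
$i\le n-2$ and $E_{n-1}=e_{n-1}e_n$. Lemma \ref{lem:transfer} applies to this
embedding with $\gamma=1$.

The embedding is the inclusion of tableaux. Indeed, highest tableaux
correspond, and the signature argument of Proposition \ref{prop:rank} shows
that $e_{n-1}e_n$ acts on words without $n,\ol n$ as the operator $e_{n-1}$ of
type $C_{n-1}$. By (T1), the image consists of all tableaux without these two
letters.

\begin{proposition}\label{prop:D}
For $D^{(1)}_n$ with $r+r'<n$, no $I_0$-highest element of $B\ot B'$ contains a
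letter $n$ or $\ol n$. Its image under $R$ and its energy are therefore given
by Theorem \ref{th:main} for $A^{(2)}_{2n-3}$.
\end{proposition}

\begin{proof}
Every prefix of a highest word has dominant weight. If the index $n$ occurs,
the first letters of index $1,2,\dots,n$ therefore form a subword
$1\,2\cdots(n-1)\,x$ with $x\in\{n,\ol n\}$. This subword is strictly
increasing, so it takes at most one letter from each row of the two tableaux.
Hence $n\le r+r'$.
\end{proof}

This range includes all the $D^{(1)}_n$ cases of \cite{OSa}.

\begin{remark}
The direct analogue of Corollary \ref{cor:C} is false for $D^{(1)}_n$, however
the alphabet is enlarged. Consider
\[
x=\stab{1\\2}\ot\ol2\in B^{2,1}\ot B^{1,1},\qquad
x'=1\ot\stab{2\\ \ol2}\in B^{1,1}\ot B^{2,1}.
\]
A weight preserving embedding into rectangular tableaux that commutes with the
classical operators must be the inclusion on $B(\omega_1)$ and $B(\omega_2)$.
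Then $x$ and $x'$ have the same word, so a rule by insertion would give
$R(x)=x'$.

However, $\veps_0(x)\ge\veps_0\bigl(\stab{1\\2}\bigr)=2$. On the other hand
$\sigma\stab{2\\ \ol2}=\emptyset$ gives
$\veps_0\bigl(\stab{2\\ \ol2}\bigr)=0$, so $\veps_0(x')=1$. The four end nodes
of $D^{(1)}_n$ are permuted by diagram automorphisms, so deleting another one
does not help. The same example applies to $A^{(2)}_{2n-1}$, and explains why
we use $J_n$ rather than $I_0$ there.
\end{remark}

\subsection{The remaining cases}

Finally, let $B,B'$ be arbitrary KR crystals of type $C^{(1)}_n$ or
$D^{(1)}_n$. By the table above, this also covers the node $n$ of
$D^{(2)}_{n+1}$. Put $J=I\setminus\{n\}$. Put $J'=I\setminus\{n-1\}$ for
$D^{(1)}_n$ with $n$ odd, and $J'=J$ otherwise.

\begin{lemma}\label{lem:star}
Every $I_0$-highest element of $B$ is joined to $u$ by arrows with colors in
$J\cap J'$.
\end{lemma}

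\begin{proof}
If $B$ is classically irreducible there is nothing to prove. By the embedding
in Section 5.2, it then suffices to show that $u_\lambda$ lies in the
$J_n$-component of $u$ for $C^{(1)}_n$ and $A^{(2)}_{2n-1}$ with $r<n$.

By Proposition \ref{prop:ident}, the $X$-tableau $\kappa(u_\lambda)$ is killed
by all $e_i$ with $i\ge1$. So the weight of each of its prefixes is a
partition. If it contained the letter $n+1$, it would have the subword
$1\,2\cdots(n+1)$, which needs more than $r$ rows. But the frame of $K_\mu$
contains $n+1$ unless $\mu=(s^r)$. Hence $u_\lambda$ lies in the component with
$\mu=(s^r)$, as does $u$.
\end{proof}

Let $F\subset B$ and $F'\subset B'$ be the subsets on which $|\cdot|$ is
maximal. They are irreducible crystals of type $A_{n-1}$, with rectangular or
empty shapes. The map $R$ sends $F\ot F'$ to $F'\ot F$. There it is the type
$A$ map given by Schensted insertion, since the product is multiplicity free.

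\begin{proposition}\label{prop:four}
Starting from $b\in B\ot B'$, pass successively to the $I_0$-highest element
$b^{(1)}$, the $J'$-highest element $b^{(2)}$, the $I_0$-highest element
$b^{(3)}$, and the $J$-lowest element $b^{(4)}$ of the current component. Then
$b^{(4)}\in F\ot F'$. So $R(b)$ is obtained by applying the type $A$ rule to
$b^{(4)}$ and reversing the operators used.

For $C^{(1)}_n$ with $r=n$ or $r'=n$, moreover,
\[
H(b)=\tfrac12\bigl(\Delta(b^{(2)})-\Delta(b^{(1)})-\Delta(b^{(3)})\bigr).
\]
\end{proposition}

\begin{proof}
Let $w_0$ be the longest element of the classical Weyl group, and put
$\phi(x)=|w_0\,\mathrm{wt}\,x|$. Neither $e_i$ for $i\in J'$ nor $f_i$ for
$i\in I_0$ decreases $\phi$.

The first factor of $b^{(1)}$ is $I_0$-highest, so it lies in the
$J'$-component of $u$ by Lemma \ref{lem:star}. This component contains all the
extremal weights of $B$. Hence its highest element, which is the first factor
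of $b^{(2)}$, maximizes $\phi$ on $B$.

Let $B(\mu)$ be the $I_0$-component of the second factor of $b^{(2)}$. Lower
$b^{(2)}$ to an $I_0$-lowest element. Its first factor still maximizes $\phi$,
and its second factor is lowest in $B(\mu)$. So this element maximizes $\phi$
on $B\ot B(\mu)$. The weight of $b^{(3)}$ is obtained from its weight by $w_0$.
Therefore $b^{(3)}$ maximizes $|\cdot|$ on $B\ot B(\mu)$. Its first factor lies
in $F$, and its second factor lies in the $\{1,\dots,n-1\}$-component of
$u_\mu$. By Lemma \ref{lem:star}, the second factor is in the $J$-component of
$u'$.

No $f_i$ with $i\in J$ decreases $|\cdot|$. So the first factor of $b^{(4)}$ is
still in $F$. Its second factor is the $J$-lowest element in the component of
$u'$, and hence lies in $F'$.

In the case of the last assertion, one of $F,F'$ is a single point. Then
$F\ot F'$ lies in the $I_0$-component of $u\ot u'$, and
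$H(b^{(4)})=\Delta(b^{(4)})=0$. The proof of Lemma \ref{lem:Ht} is valid here
too. The formula follows because $H$ is preserved in the first and third steps,
and $\Ht$ in the second and fourth.
\end{proof}

\end{document}
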